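# Recognizing when a closed braid is carried by a block-strand diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** A move of the Birman–Menasco Markov Theorem Without Stabilization (MTWS) applies to a closed braid when a certain block-strand diagram carries that braid. Menasco gave algorithms that detect three of these moves, without estimating their running time, and left the others open. We prove that it is decidable whether an arbitrary block-strand diagram carries a given closed braid. For a fixed diagram on $n$ strands that carries a braid word of length $L$, the blocks can be filled with words of length $O(L)$. Both the decision and the filling can be obtained in time $O(L^{3n})$. Thus every move of the MTWS can be recognized in polynomial time. The same method decides conjugacy in the $n$-strand braid group in time $O(L^n)$, for fixed $n$.

## 1. Introduction.

### 1.1. Preliminaries.

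Let $B_n$, $n\ge3$, be the braid group, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$ and full twist $\Delta^2$. Closed $n$-braids up to braid isotopy correspond to conjugacy classes in $B_n$.

For $1\le s<t\le n$, the *block* $P[s,t]$ is the subgroup $\langle\sigma_s,\dots,\sigma_{t-1}\rangle$. A *block-strand diagram of size $k$* is a sequence $\mathcal D=(Q_1,\dots,Q_k)$ in which each $Q_i$ is a block or a single crossing $\{\sigma_j^{\pm1}\}$. An *assignment for* $\beta\in B_n$ is a choice of $u_i\in Q_i$ such that $u_1\cdots u_k$ is conjugate to $\beta$. If an assignment exists, $\mathcal D$ *carries* $\beta$.

This is the algebraic form of the definition in [BM, §1.2]. To obtain it, shrink the blocks until they occupy disjoint angular intervals, and record the crossings between them. A *template* is a pair of diagrams with the same blocks which describes an isotopy of links. A closed braid *admits* the corresponding move if the first diagram carries it.

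The three moves recognized by Menasco [Me] have the following diagrams, with $\epsilon=\pm1$.

- Destabilization: $(P[1,n-1],\ \sigma_{n-1}^{\epsilon})$.
- Exchange move: $(P[1,t+1],\ P[s,n])$, where $1<s\le t<n-1$.
- Elementary flype: $(P[1,n-1],\ P[n-1,n],\ P[1,n-1],\ \sigma_{n-1}^{\epsilon})$.

**Remark 1.** In [Me] the two-strand block of an elementary flype must contain a nontrivial braid. This does not change the set of braids carried. By the braid relation, $W\sigma_{n-1}^{\epsilon}$ is conjugate to $(\sigma_{n-2}^{-\epsilon}W\sigma_{n-2}^{-\epsilon})\,\sigma_{n-1}^{\epsilon}\sigma_{n-2}^{\epsilon}\sigma_{n-1}^{\epsilon}$. ◇

**Remark 2.** One braid may have infinitely many assignments, because braiding can slide out of a block, travel along parallel strands, and cancel elsewhere. It may go around the axis several times before it cancels. For example, let $X=\sigma_{n-2}\sigma_{n-1}\sigma_{n-3}\sigma_{n-2}$ and $W\in P[1,n-2]$. The braids $\sigma_{n-3}^{p}W\sigma_{n-3}^{-p}X$, $p\in\mathbb Z$, are all conjugate, and each displays a destabilization (compare [Me, Remark 3] and [Ma2]). Our main task is to remove all long cancellations of this kind. ◇

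**Notational conventions.** Braids are given as words of length at most $L$, with $L\ge1$. In §2, §3.1 and §3.2, $O(1)$ denotes a quantity bounded by a computable function of $n$ alone. Running times refer to a random access machine.

### 1.2. Main results.

**Theorem 3.** *Let $\mathcal D$ be a block-strand diagram of size $k$ on $n$ strands.*

1. *There is a constant $C=C(n,k)$ with the following property. If $\mathcal D$ carries a braid $\beta$ of length at most $L$, then $\beta$ has an assignment of total length at most $CL$, each block being filled by a word in its own generators.*
2. *There is a single algorithm which, given $n$, $\mathcal D$ and $\beta$, decides whether $\mathcal D$ carries $\beta$.*
3. *For fixed $\mathcal D$ there is an algorithm which decides this in time $O(L^{3n})$ and, when the answer is yes, returns an assignment of length $O(L)$.*

The MTWS uses finitely many templates at each braid index [BM]. This gives the following.

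**Corollary 4.** *For each $n$ there is an algorithm which determines in time $O(L^{3n})$ exactly which moves of the MTWS a closed $n$-braid admits.*

The closest earlier result is the main theorem of [Me]. It reveals destabilizations, exchange moves and elementary flypes by monotonic simplification of arc presentations, and so gives statement 2 for those three families of diagrams. Destabilization had been treated by Malyutin [Ma1]. The extension to the rest of the MTWS, for instance to cyclic moves, is proposed in the final section of [Me]. Theorem 3 provides that extension, and its length and time bounds also strengthen the recognition result of [Me] for the original three moves.

On the algebraic side, Kalka, Teicher and Tsaban [KTT] solved the double coset problem for two parabolic subgroups of $B_n$. The restriction to blocks matters, since membership in a general rational subset of $B_n$ is undecidable for $n\ge4$ [GN].

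Our proof also yields the following.

**Theorem 5.** *For fixed $n$, conjugacy of two braids of length at most $L$ can be decided in time $O(L^n)$.*

A polynomial solution for $n=4$ is due to Calvez and Wiest [CW]. A fast conjugacy algorithm for mapping class groups is anticipated in [MSTY], and we recall an announcement of one by Bell and Webb in connection with [BW]. We therefore claim no priority for polynomial-time conjugacy as such.

We work with the subsurface projections of Masur and Minsky [MM1, MM2] in place of arc presentations. The complexity measure of §2.2 is an elementary substitute for the metric of Bestvina, Bromberg and Fujiwara [BBF], and the colouring of subsurfaces is their idea. The use of the centralizer in §3.2 follows the strategy behind the linear conjugator bounds of [MM2] and Tao [T]. The polynomial count is due to Behrstock and Minsky [BeM]. Calvez [C] had earlier obtained a fast braid algorithm from non-explicit Masur–Minsky constants.

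## 2. The projection machinery.

### 2.1. Domains and markings.

Regard $B_n$ as the mapping class group of the $n$-punctured disc $S$. *Curves* are essential, non-peripheral simple closed curves, up to isotopy. The *holes* of a subsurface are its punctures and boundary circles. The group $G=B_n/\langle\Delta^2\rangle$ has finite index in the mapping class group of the sphere with $n+1$ punctures.

A *domain* $Y$ is either an annulus about a curve, or a component with at least four holes of the complement of a possibly empty multicurve. Its essential boundary is the multicurve $\partial Y$; for an annulus this is the core. A *marking* is a pants decomposition, called the base, together with a dual curve for each base curve $c$. The dual meets $c$ twice and misses the other base curves. Fix a standard marking $o$.

Let $\mathcal C(Y)$ be the curve graph of $Y$ and $\pi_Y$ the subsurface projection. A multicurve *cuts* $Y$ if its projection is nonempty. A marking projects to the union of the projections of its curves, which is always nonempty. Put
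$$d_Y(x,y)=\operatorname{diam}(\pi_Yx\cup\pi_Yy),\qquad (x|y)^Y_z=\tfrac12\big(d_Y(x,z)+d_Y(z,y)-d_Y(x,y)\big).$$
We abbreviate $d_Y(x,\partial Z)$ to $d_Y(x,Z)$, and write $[x,y]_Y$ for a geodesic from $\pi_Yx$ to $\pi_Yy$. We say $x\approx y$ *in* $Y$ if $d_Y(x,y)=O(1)$.

Relative to $Y$, a domain $Z$ is of exactly one of three kinds.

- It is cut by $\partial Y$.
- It is *inside* $Y$: either $Z=Y$, or $Z\subset Y$ and $Z$ is not an annulus about a curve of $\partial Y$.
- It is *outside* $Y$. This covers all remaining domains, each of which can be made disjoint from $Y$.

Two domains *overlap* if each is cut by the boundary of the other. If $\partial Y$ cuts $Z$ and they do not overlap, then $Y$ is inside $Z$.

There is a universal integer $E$ for which the following hold. The letters $x,y,z,w$ denote markings, or multicurves cutting the domains concerned.

**P1.** $d_Y(x,x)\le E$ and $d_Y(x,y)\le E(i(x,y)+1)$. The graph $\mathcal C(Y)$ is $E$-hyperbolic, and $(x|y)^Y_z\ge\min\{(x|w)^Y_z,(w|y)^Y_z\}-E$ [MM1, MM2, HPW].

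**P2.** If $Y$ and $Z$ overlap, then $\min\{d_Y(x,Z),d_Z(x,Y)\}\le E$ [B]. Leininger's universal constant is in [Man].

**P3.** For given $x,y$, only finitely many domains have $d_Y(x,y)>E$ [BBF, §5].

**P4.** Let $Z\ne Y$ be inside $Y$. If $a\in\pi_Yx$ cuts $Z$, then $d_Z(a,x)\le E$. If every vertex of $[x,y]_Y$ cuts $Z$, then $d_Z(x,y)\le E$ [MM2, We].

**P5.** One can choose $[x,y]_Y$ so that, whenever a vertex $a$ of it cuts a domain $Z\neq Y$ inside $Y$, either $d_Z(a,x)\le E$ or $d_Z(a,y)\le E$. (Take one vertex from each simplex of a tight geodesic. The simplices missing $Z$ are consecutive [MM2, §4], so P4 applies on one side of $a$.)

**P6.** For an annulus $Y$ with core $c$ there is a signed twisting number $t_c(x,y)$, invariant under braids fixing $c$. Up to error $E$ it is additive, its absolute value is $d_Y(x,y)$, and $t_c(x,T_c^px)=p$, where $T_c$ is the Dehn twist [MM2, §2.4].

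A marking $z$ is *$K$-between* $x$ and $y$ if $(x|y)^Y_z\le K$ for every domain $Y$. By hyperbolicity, $(x|y)^Y_z$ is within $O(1)$ of the distance from $\pi_Yz$ to $[x,y]_Y$. Betweenness is therefore *convex*: if $x,y$ are $K$-between $a,b$, and $z$ is $K'$-between $x,y$, then $z$ is $(K+K'+O(1))$-between $a,b$.

**Lemma 6.** *Let $x,y,z$ be markings.*

a. *If a braid $g$ fixes every curve in a non-annular domain $W$, then $gx\approx x$ in every domain inside $W$.*

b. *If $d_Y(x,y)>2E$ and $\partial Y$ cuts $Z$, then $(x|y)^Z_{\partial Y}=O(1)$.*

c. *Let $Z\ne Y$ be inside $Y$. If $\pi_Yz$ comes within $R$ of $[x,y]_Y$ and $d_Y(z,Z)>R+10E$, then $z\approx x$ or $z\approx y$ in $Z$. The error is independent of $R$.*

**Proof.** (a) The braid $g$ acts trivially on the curve graph of a non-annular domain inside $W$. For an annulus inside $W$, it fixes the core and a curve crossing the core, so P6 applies.

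(b) If $Y$ and $Z$ overlap, P2 places $\pi_Z\partial Y$ near $x$ or $y$. If $Y$ is inside $Z$, P4 gives a vertex of $[x,y]_Z$ that misses $Y$.

(c) Let $a$ be a vertex of $[x,y]_Y$ nearest to $\pi_Yz$. Every vertex missing $Z$ lies within $E$ of $\pi_Y\partial Z$. Hence there is no such vertex on a shortest path from $\pi_Yz$ to $a$, and those on $[x,y]_Y$ all lie on one side of $a$. Apply P4 twice. ◇

**Lemma 7.** *Let $x,y$ be markings.*

a. *For each multicurve $\Gamma$ there is a marking $x_\Gamma$ whose base contains $\Gamma$, with $x_\Gamma\approx x$ in every domain not cut by $\Gamma$.*

b. *For each domain $Y$ there is a braid $h$ supported in $Y$ such that $hy\approx x$ in every domain inside $Y$, and $hw\approx w$ in every domain outside $Y$, for all markings $w$.*

**Proof.** (a) Starting from $\Gamma$, repeatedly choose a complementary component $W$ with at least four holes and add a curve of $\pi_Wx$. This ends with a pants decomposition. By P6 we can choose each dual curve to project near $x$ in the annulus about its base curve.

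Let $Z$ be a domain not cut by $\Gamma$. Either $Z$ is one of these annuli, or there is a first added curve $a$ that cuts it. In the second case $Z$ is inside the component in which $a$ was chosen, and $d_Z(a,x)\le E$ by P1 or P4.

(b) For an annulus take a power of the twist, and use P6 and Lemma 6a. Otherwise $x_{\partial Y}$ and $y_{\partial Y}$ restrict to markings of $Y$. These fall into finitely many orbits under braids supported in $Y$, and representatives can be listed for each topological type of $Y$. So some $h$ supported in $Y$ makes the intersection number of the two restrictions $O(1)$. By P1 and part (a), this gives the assertion inside $Y$.

For $c\subset\partial Y$, P6 shows that $t_c(w,hw)$ is independent of $w$ up to $O(1)$. Compose $h$ with twists about $\partial Y$ to make all these numbers $O(1)$. This does not change its action on curves in $Y$. Lemma 6a handles the other domains outside $Y$. ◇

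### 2.2. A complexity measure.

We need a measure of distance that is additive, up to a bounded error, at points lying between two others.

**Lemma 8.** *For each integer $K\ge0$ there are a constant $C$, computable from $n$ and $K$, and a symmetric $B_n$-invariant function $\rho$ from pairs of markings to the nonnegative integers, such that:*

a. *$\rho(x,y)\ge d_Y(x,y)-C$ for every $Y$;*

b. *$\rho(x,y)\le\rho(x,z)+\rho(z,y)+C$ for every $z$;*

c. *$\rho(x,y)\ge\rho(x,z)+\rho(z,y)-C$ if $z$ is $K$-between $x$ and $y$.*

**Proof.** A domain $Y$ partitions the $n+1$ holes of $S$, with one part for each hole of $Y$. Call this partition the *colour* of $Y$. Distinct domains of the same colour overlap, for the following reasons. A domain properly inside $Y$ has fewer parts than $Y$. Disjoint annuli separate the holes differently. For two disjoint non-annular domains, all but one of the parts of the first lie in a single part of the second.

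Put $T=2K+20E$. A *chain* from $x$ to $y$ is a possibly empty sequence $Y_1,\dots,Y_p$ of distinct domains of one colour such that, with $Y_0=x$ and $Y_{p+1}=y$,
$$d_{Y_j}(Y_i,Y_l)>E\qquad\text{whenever } i<j<l.$$
By P2, any two predecessors of $Y_j$, including $x$, are at $d_{Y_j}$-distance at most $E$. The same holds for successors. The *weight* of the chain is
$$\sum_{j=1}^p(w_j-T),\qquad w_j=d_{Y_j}(Y_{j-1},Y_{j+1}).$$
By P3 there are finitely many chains from $x$ to $y$. Let $\rho(x,y)$ be the sum, over all colours, of the greatest weight of a chain of that colour. Symmetry and invariance are clear. Chains with at most one term give nonnegativity and (a).

Deleting $Y_j$ from a chain leaves a chain, and changes $w_{j-1}$ and $w_{j+1}$ by at most $E$ each. So a chain of greatest weight has every $w_j\ge T-2E$, and hence
$$d_{Y_j}(Y_i,Y_l)\ge T-4E\qquad(i<j<l).\tag{1}$$
It is enough to prove (b) and (c) one colour at a time.

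(b) Take a chain of greatest weight from $x$ to $y$. Call $Y_j$ *early* if $d_{Y_j}(x,z)>2E$, and *late* if $d_{Y_j}(z,y)>2E$. By (1), every term is early or late.

Suppose $Y_j$ is early and $1\le i<j$. Then $d_{Y_j}(Y_i,z)>E$, so $d_{Y_i}(Y_j,z)\le E$, and $Y_i$ is not late. Thus the early terms form an initial segment, which is a chain from $x$ to $z$. Likewise the late terms form a final segment, which is a chain from $z$ to $y$. The two segments share at most one term.

If they share a term, splitting the chain loses at most $T$, by the triangle inequality. If they share none, only the two values $w_j$ next to the split change, by at most $3E$ each.

(c) Take chains $Y_1,\dots,Y_p$ from $x$ to $z$ and $Z_1,\dots,Z_q$ from $z$ to $y$, both of greatest weight. Let $Y=Y_i$ and $Z=Z_j$ be distinct. If $d_Y(Z,z)>E$, then $d_Z(Y,z)\le E$, so $d_Z(Y,y)>E$ by (1), and therefore $d_Y(Z,y)\le E$. So $\partial Z$ always projects within $E$ of $z$ or of $y$. Since $d_Y(x,y)\ge d_Y(x,z)-2K$, we obtain
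$$d_Y(x,Z)\ge d_Y(x,z)-2K-E\ge15E.\tag{2}$$
The same bound holds with $y$, or a later $Y_{i'}$, in place of $Z$. Symmetric statements hold in each $Z_j$.

For $i<p$ we have $d_{Y_p}(x,Y_i)\le E$, so by (2) the domain $Y_i$ is none of the $Z_j$. By symmetry the only possible coincidence is $Y_p=Z_1$. Concatenate the two sequences, listing a common term once. By (2) and its symmetric version, the result is a chain from $x$ to $y$.

Only the contributions of $Y_p$ and $Z_1$ change. If these domains are distinct, each contribution drops by at most $2K+3E$. If both equal $Y$, the new value of $w$ is at least
$$d_Y(x,y)-2E\ge d_Y(x,z)+d_Y(z,y)-2K-2E,$$
and the total drops by at most $2K+4E$. ◇

### 2.3. Shortcuts.

The next proposition produces one braid that shortens every pair of markings whose geodesic ends along a given segment of $\mathcal C(Y)$.

**Proposition 9.** *The function $\rho$ can be chosen, depending only on $n$, so that the following holds. For each $A$ there is $B$, computable from $n$ and $A$, such that whenever markings $u,v$ satisfy $d_Y(u,v)\ge B$, there is a braid $h$ supported in $Y$ with these properties:*

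a. *$d_Y(v,hv)\le B$, and $d_Z(w,hw)\le B$ for every marking $w$ and every $Z$ outside $Y$;*

b. *$\rho(x,hy)<\rho(x,y)$ for all markings $x,y$ with $d_Y(y,v)\le A$ and $(x|u)^Y_v\ge B$.*

*The statement remains true when $B$ is increased.*

**Proof.** Let $\Lambda$ be a large integer depending only on $n$, to be fixed at the end, and put $B=2A+10\Lambda$. No error $O(1)$ below depends on $A$ or $\Lambda$.

Choose $[v,u]_Y$ as in P5. Let $b$ and $a$ be its vertices at distances $A+\Lambda$ and $A+2\Lambda$ from its start. If $Y$ is not an annulus, let $v_a,v_b$ be the markings given by Lemma 7a. If $Y$ is an annulus, let them be twists of $v$ that project near $a$ and $b$. Lemma 7b gives $h$ with $hv_b\approx v_a$ in all domains inside $Y$. Then
$$d_Y(v,hv)\le d_Y(v,v_a)+d_Y(v_a,hv_b)+d_Y(v_b,v)\le2A+3\Lambda+O(1),$$
and (a) follows for large $\Lambda$.

Let $x,y$ be as in (b). Apply Lemma 7b to $x_{\partial Y}$ to obtain a marking $q$ containing $\partial Y$, with $q\approx v_b$ inside $Y$ and $q\approx x$ outside $Y$. Put $p=hq$. Then $p$ contains $\partial Y$, and $p\approx v_a$ inside $Y$, while $p\approx x$ outside $Y$.

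We claim that $p$ is $O(1)$-between $x$ and $y$, and that $q$ is $O(1)$-between $p$ and $y$. We check this in each domain $Z$.

*$Z$ is outside $Y$.* Here $p\approx q\approx x$.

*$Z$ is cut by $\partial Y$.* Here $p\approx q\approx\partial Y$. Since $d_Y(x,y)\ge B-A$, Lemma 6b applies.

*$Z=Y$.* The geodesic $[v,y]_Y$ stays within $A+O(1)$ of $v$, and $[u,x]_Y$ stays at least $B-O(1)$ from $v$. So both stay at least $\Lambda-O(1)$ from $a$ and $b$. By thinness of the quadrilateral $v,u,x,y$, the geodesic $[y,x]_Y$ passes within $O(1)$ of $b$ and then of $a$. This proves the claim in $Y$.

*$Z\ne Y$ is inside $Y$.* Let $R=O(1)$ bound the distances from $\pi_Yp$ and $\pi_Yq$ to $[x,y]_Y$. If $d_Y(p,Z)>R+10E$, Lemma 6c gives $p\approx x$ or $p\approx y$ in $Z$. Otherwise all vertices of $[v,y]_Y$ and $[u,x]_Y$ cut $Z$, so $v\approx y$ and $u\approx x$ in $Z$. By Lemma 7a and P5, we also have $v_a\approx v$ or $v_a\approx u$ in $Z$. So again $p\approx x$ or $p\approx y$. The same argument applies to $q$.

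The geodesics $[x,p]_Y$ and $[q,y]_Y$ are at least $\Lambda-O(1)$ apart, so all vertices of one of them cut $Z$. Hence $p\approx x$ or $q\approx y$ in $Z$. Up to $O(1)$, the pair $(p,q)$ therefore projects to $(x,x)$, $(x,y)$ or $(y,y)$. This proves the claim.

Now take $\rho$ and $C$ from Lemma 8, using the betweenness constant of the claim. Then
$$\rho(x,hy)\le\rho(x,p)+\rho(hq,hy)+C=\rho(x,p)+\rho(q,y)+C,$$
$$\rho(x,y)\ge\rho(x,p)+\rho(p,q)+\rho(q,y)-2C.$$
Also $\rho(p,q)\ge\Lambda-O(1)-C$. Choose $\Lambda$ so that this exceeds $3C$. ◇

We fix this $\rho$ from now on.

## 3. Proof of Theorem 3, statements 1 and 2.

The *complexity* of an assignment is $\sum_{i=1}^k\rho(o,u_io)$. An assignment for $\beta$ is *minimal* if it has least complexity among the assignments for $\beta$. One exists whenever $\mathcal D$ carries $\beta$.

Fix a minimal assignment and put $\varphi=u_1\cdots u_k$. Extend $u_i$ and $Q_i$ periodically to all $i\in\mathbb Z$, and define
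$$g_0=1,\qquad g_i=g_{i-1}u_i,\qquad x_i=g_io.$$
Then $g_{i+k}=\varphi g_i$, and the complexity is the sum of $\rho(x_{i-1},x_i)$ over one period.

### 3.1. Minimal assignments do not backtrack.

**Lemma 10.** *There is $C_1=O(1)$ such that if $d_Y(x_{i-1},x_i)>C_1$, then $Q_i$ is a block containing $g_{i-1}^{-1}hg_{i-1}$ for every $h$ supported in $Y$.*

**Proof.** After translating, we may consider $d_Y(o,uo)$ with $u\in Q_i$. If $u$ is a crossing, this is $O(1)$. If $Q_i=B_n$, there is nothing to prove.

Otherwise $Q_i$ consists of all braids supported in a round disc $V$. If $\partial V$ cuts $Y$, then
$$d_Y(o,uo)\le d_Y(o,\partial V)+d_{u^{-1}Y}(\partial V,o)=O(1).$$
If $Y$ is inside $S\setminus V$, use Lemma 6a. In the remaining cases $Y$ can be isotoped into $V$. ◇

**Proposition 11.** *There are constants $K_s$, computable from $n$ and $s$, such that $x_l$ is $K_s$-between $x_i$ and $x_j$ whenever $i\le l\le j\le i+s$.*

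**Proof.** We induct on $s$, starting from $K_1=E$. Let $j-i=s\ge2$, and put $K=K_{s-1}\ge E$ and $A=2K+E$. Take $B$ from Proposition 9, increased so that $B\ge10A+C_1$. Call $x_{i+1},\dots,x_{j-1}$ the *interior* points, and put
$$\delta(Y)=(x_i|x_j)^Y_{x_{i+1}}.$$
Both $d_Y(x_i,x_{i+1})$ and $d_Y(x_{i+1},x_j)$ are at least $\delta(Y)$.

For interior $x_l$, the induction hypothesis and the triangle inequality give
$$(x_i|x_j)^Y_{x_l}\le\delta(Y)+K.\tag{3}$$
So it suffices to show that $\delta(Y)<10B$ for every $Y$. We also have
$$\delta(Y)>K+E\ \Longrightarrow\ d_Y(x_{i+1},x_l)\le A\ \text{ for every interior }x_l.\tag{4}$$
Indeed, $(x_i|x_l)^Y_{x_{i+1}}\le K$ and P1 force $(x_j|x_l)^Y_{x_{i+1}}\le K+E$. Adding $(x_{i+1}|x_j)^Y_{x_l}\le K$ gives (4).

Suppose that some domain has $\delta\ge10B$. We construct an assignment of smaller complexity.

*Step 1: Choosing the domain.* Call $Y$ *exceptional* if $s-1=rk$ for an integer $r$, the domain $Z=\varphi^rY$ overlaps $Y$, and $d_Z(x_j,Y)\le2B$. We show that some non-exceptional domain has $\delta\ge5B$.

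Suppose $\delta(Y)\ge10B$ and $Y$ is exceptional. Since $\varphi^r$ takes $(x_i,x_{i+1})$ to $(x_{j-1},x_j)$, we have $d_Z(x_{j-1},x_j)\ge10B$. Hence $d_Z(x_{j-1},Y)\ge8B$. By P2 and (4), $d_Y(x_{i+1},Z)\le A+E$. So $d_Y(x_i,Z)>E$, and $d_Z(x_i,Y)\le E$ by P2.

It follows that $d_Z(x_i,x_j)\le3B$, and so $(x_i|x_j)^Z_{x_{j-1}}\ge7B$. By (3), $\delta(Z)\ge5B$. Finally, (4) applied to $Z$ gives
$$d_{\varphi^rZ}(x_j,Z)=d_Z(x_{i+1},Y)\ge8B-A>2B.$$
Thus $Z$ is not exceptional.

From now on $Y$ is a non-exceptional domain with $\delta(Y)\ge5B$.

*Step 2: If $r\ge1$ and $rk\le s-2$, then $Z=\varphi^rY$ is outside $Y$.* For $l=i+rk$, the points $x_l,x_{l+1}$ are interior and $d_Z(x_l,x_{l+1})\ge5B$. By (4), $\delta(Z)\le K+E$. In particular $Z\ne Y$. Using the induction hypothesis twice,
$$d_Z(x_i,x_j)\ge d_Z(x_{i+1},x_j)-2\delta(Z)\ge5B-4K-2\delta(Z)>2E.$$

Suppose $Z$ overlaps $Y$. One of $x_l,x_{l+1}$ is more than $E$ from $\partial Y$ in $Z$. By P2 and (4), $d_Y(x_{i+1},Z)\le A+E$. Then both $x_i$ and $x_j$ are more than $E$ from $\partial Z$ in $Y$. By P2, $d_Z(x_i,x_j)\le2E$, a contradiction.

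The two domains have the same number of holes, so neither is properly inside the other. This proves Step 2.

*Step 3: The new assignment.* Take $h$ from Proposition 9 with $u=x_i$ and $v=x_{i+1}$. Put $h_r=\varphi^rh\varphi^{-r}$ and
$$H_l=\prod_{r:\ i+rk<l<j+rk}h_r.$$
Two indices in this product satisfy $|r-r'|k\le s-2$, so the factors commute by Step 2. Also $H_{l+k}=\varphi H_l\varphi^{-1}$. The braids
$$u'_l=(H_{l-1}g_{l-1})^{-1}H_lg_l$$
are therefore $k$-periodic, and $u'_1\cdots u'_k=H_0^{-1}\varphi H_0$ is conjugate to $\beta$.

The factor $h_r$ enters the product at $l=i+1+rk$ and leaves it at $l=j+rk$. So $u'_l=u_l$ unless $l\equiv i+1$ or $l\equiv j\pmod k$. If these residues differ, then
$$u'_{i+1}=g_i^{-1}hg_{i+1},\qquad u'_j=g_{j-1}^{-1}h^{-1}g_j.$$
If they agree, then $s-1=rk$ for some $r$, and
$$u'_j=g_{j-1}^{-1}h^{-1}h_rg_j.$$
Both $d_Y(x_i,x_{i+1})$ and $d_Y(x_{j-1},x_j)$ are at least $5B-A>C_1$. In the second case, so is $d_{\varphi^rY}(x_{j-1},x_j)$. By Lemma 10, every $u'_l$ lies in $Q_l$.

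*Step 4: The complexity drops.* Proposition 9b gives
$$\rho(x_i,hx_{i+1})<\rho(x_i,x_{i+1}).\tag{5}$$
If the residues differ, then by (4) it also gives $\rho(x_j,hx_{j-1})<\rho(x_j,x_{j-1})$. Both altered terms of the complexity have decreased.

Now suppose $s-1=rk$, and let $Z=\varphi^rY$. By Proposition 9a, $d_Z(x_j,h_rx_j)\le B$. We claim that $d_Y(x_j,h_rx_j)\le B$ as well. If $Y=Z$, or if $Y$ is outside $Z$, this is Proposition 9a. If the domains overlap, then $d_Z(x_j,Y)>2B$ because $Y$ is not exceptional. So $x_j$ and $h_rx_j$ are both more than $E$ from $\partial Y$ in $Z$, and P2 gives $d_Y(x_j,h_rx_j)\le2E$.

Hence $(h_rx_j|x_i)^Y_{x_{i+1}}\ge4B$. Applying Proposition 9b, and then the translate of (5) by $\varphi^r$, gives
$$\rho(h_rx_j,hx_{j-1})<\rho(h_rx_j,x_{j-1})<\rho(x_j,x_{j-1}).$$
The one altered term has decreased. In both cases minimality is contradicted. ◇

### 3.2. Locating a minimal assignment.

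We next move the points $x_i$ into a set determined by $\beta$.

**Proposition 12.** *There are an integer $N\ge1$ computable from $n$, and constants $m,K$ computable from $n$ and $k$, with the following property. For every minimal assignment for $\beta$ there is $a\in B_n$ such that $a\varphi^Na^{-1}=\beta^N$ and the markings $ax_0,\dots,ax_k$ are $K$-between $\beta^{-mN}o$ and $\beta^{mN}o$.*

**Proof.** The braid $\beta^{n!}$ is pure, so it fixes each of its reducing curves. A periodic map of a sphere that fixes three holes is trivial. By the Nielsen–Thurston classification there is therefore a multicurve $\Gamma$ such that $\beta^{n!}$ is a commuting product of the following factors:

- powers of twists about $\Gamma$ and $\partial S$;
- braids $f_\Sigma$ supported in, and pseudo-Anosov on, certain components $\Sigma$ of $S\setminus\Gamma$.

Call the other components *trivial*. Discard each curve of $\Gamma$ that has trivial components on both sides and twist exponent zero. Call a domain *active* if it is a pseudo-Anosov component, or an annulus about a remaining curve with trivial components on both sides. Every curve of $\Gamma$ lies in the boundary of an active domain.

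On the curve graph of an active domain, the stable translation length of $\beta^{n!}$ has a positive lower bound computable from $n$. This follows from P6 for annuli, from [MM1] for the four-holed sphere, and from the explicit bound of Gadre and Tsai [GT] otherwise. Let $\tau>2E$ be a large universal constant. Choose a multiple $N$ of $n!$ so that $\gamma=\beta^N$ has translation length at least $\tau$ in every active domain.

Choose $b$ with $b\varphi b^{-1}=\beta$, and put $M_r=K_{2rNk}$. By Proposition 11, the marking $y=bo$ satisfies
$$(\gamma^{-r}y\,|\,\gamma^ry)^Y_y\le M_r\qquad\text{for all }Y\text{ and all }r\ge1.\tag{6}$$
So does $zbo$, for every $z$ commuting with $\gamma$. We now choose such a $z$.

Let $\Sigma$ be a pseudo-Anosov component, and let $p$ be a vertex of $\mathcal C(\Sigma)$ of least displacement under $\gamma$. The translates of $[p,\gamma p]_\Sigma$ form an invariant $\tau$-local geodesic $\ell$. For large $\tau$ it is a quasi-geodesic with universal constants [BH, III.H.1.13]. Let $\bar w$ be a point of $\ell$ nearest to $\pi_\Sigma w$, chosen $\gamma$-equivariantly.

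By hyperbolicity, $[w,w']_\Sigma$ lies within $O(1)$ of the path that goes from $w$ to $\bar w$, along $\ell$ to $\bar w'$, and then to $w'$. If $\bar w$ and $\bar w'$ are at least one period apart, it also passes within $O(1)$ of every point of $\ell$ between them.

Move $bo$ by the following braids, all of which commute with $\gamma$.

- For each pseudo-Anosov component, apply a power of $f_\Sigma$ so that the nearest point on $\ell$ lies between $\gamma^{-1}\bar o$ and $\bar o$.
- For each trivial component that is a domain, and each annulus about a curve of $\Gamma$, use Lemma 7b to match the marking with $o$ inside that domain.

No operation changes the projection to a different pseudo-Anosov component. Each operation of the second kind changes the other matched projections by $O(1)$, and there are at most $2n$ such operations. Call the resulting marking $x=zbo$.

Let $y$ be $x$ or $\gamma x$. We bound $(\gamma^{-m}o|\gamma^mo)^Y_y$ for every $Y$. The integer $m\ge2$ is chosen in the first case.

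*$Y$ is inside a pseudo-Anosov component $\Sigma$.* The point $\bar y$ is near both $[y,\gamma y]_\Sigma$ and $[y,\gamma^{-1}y]_\Sigma$. By (6) it lies within $M_1+O(1)$ of $y$. It also lies on $\ell$ between $\gamma^{-1}\bar o$ and $\gamma\bar o$. Hence $[\gamma^{-m}o,\gamma^mo]_\Sigma$ passes within $R=M_1+O(1)$ of $y$. This settles $Y=\Sigma$. By Lemma 6c it also settles the case $d_\Sigma(y,Y)>R+10E$.

The points $\gamma^m\bar y$ and $\gamma^m\bar o$ lie on the same side of $\bar y$, at least $m-1$ periods away. The same holds for $-m$. So we can compute $m$ from $R$ such that both geodesics $[\gamma^{\pm m}y,\gamma^{\pm m}o]_\Sigma$ stay more than $R+20E$ from $y$. If $d_\Sigma(y,Y)\le R+10E$, all their vertices cut $Y$. Then P4 and (6) give the bound $M_m+2E$.

*$Y$ is inside a trivial component.* By Lemma 6a, $y\approx x\approx o\approx\gamma^mo$ in $Y$.

*$Y$ is the annulus about a curve $c$ of $\Gamma$.* Here $x\approx o$ and $\gamma x\approx\gamma o$. The number $t=t_c(\gamma^ro,\gamma^{r+1}o)$ does not depend on $r$. By P6, $t_c(\gamma^ro,\gamma^{r'}o)$ is within $m\cdot O(1)$ of $(r'-r)t$ for $|r|,|r'|\le m$. This gives a bound $m\cdot O(1)$.

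*$Y$ is cut by $\Gamma$.* Then $\partial\Sigma$ cuts $Y$ for some active $\Sigma$. By Lemma 6b, $\pi_Y\partial\Sigma$ is within $O(1)$ of each of $[y,\gamma^{-1}y]_Y$, $[y,\gamma y]_Y$ and $[\gamma^{-m}o,\gamma^mo]_Y$. The first two, with (6), give $d_Y(y,\Sigma)\le M_1+O(1)$. The third then gives the bound.

Put $a=zb$. Then $a\varphi^Na^{-1}=\gamma$, $ax_0=x$ and $ax_{Nk}=\gamma x$. By Proposition 11, the markings $ax_0,\dots,ax_k$ are $K_{Nk}$-between $x$ and $\gamma x$. Convexity of betweenness completes the proof. ◇

### 3.3. Bounding the blocks.

Give $G$ the word metric coming from the Artin generators. For $g,g'\in G$ put
$$\mathcal H_K(g,g')=\{f\in G:\ fo\text{ is }K\text{-between }go\text{ and }g'o\}.$$
We use three further results. Only the third is needed with computable constants.

**H1.** Any $g,g'\in G$ are joined by an edge path in $\mathcal H_{K_0}(g,g')$ of length at most $K_0\,d(g,g')$, where $K_0$ depends only on $n$. These are the hierarchy paths of [MM2].

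**H2.** Any three markings have a *centroid*, a marking that is uniformly between each two of them. For fixed $n$ and $K$, and for $d(g,g')\le D$ with $D\ge1$, the set $\mathcal H_K(g,g')$ lies within $O(D)$ of $g$ and has $O(D^{n-2})$ elements [BeM, §2 and Theorems 1.2, 3.2]. (Theorem 1.2 there counts centroids. Each $f\in\mathcal H_K(g,g')$ is a bounded distance from the centroid of $g,g',f$, by the distance formula.)

**H3.** If two curves have $d_Y$-distance at most $R$ in every domain that both cut, then their intersection number is bounded by a computable function of $n$ and $R$ [Wa, Theorem 1.5].

If $\mathcal D$ has a block equal to $B_n$, it carries every braid and Theorem 3 is trivial. So assume that all blocks are proper.

**Proof of statement 1.** By Proposition 12 and H2, the image in $G$ of $u_i=(ag_{i-1})^{-1}(ag_i)$ has length $O(L)$. Suppose $Q_i$ is a block and a word of length $D$ represents $u_i\Delta^{2p}$. A strand outside the block has signed crossing number $2p$ with each other strand, so $2|p|\le D$. Hence $u_i$ has length $O(L)$ in $B_n$. Deleting the strands outside the block turns a word for $u_i$ into a word in the generators of the block, without increasing its length. ◇

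**Proof of statement 2.** Proposition 12 and the triangle inequality give, for every $Y$,
$$d_Y(ax_{i-1},ax_i)\le d_Y(\beta^{-mN}o,\beta^{mN}o)+2K.$$
By P1, the right side is bounded by a computable function of $n,k,L$. Then H3 gives a computable bound on $i(o,u_io)$.

The curves of $o$ fill $S$. By the Alexander method, we can list the finitely many $g\in G$ for which $i(o,go)$ obeys this bound. The crossing count in the previous proof now gives a computable bound on the length of each $u_i$ in its block. Try all fillings within that bound, and test each product for conjugacy with $\beta$ by Garside's algorithm [Ga]. ◇

## 4. Algorithm.

Proposition 12 and H2 confine the search to a set of polynomial size. To list that set, we need a fast approximate test for membership in it.

### 4.1. A test for betweenness.

Enumerate as $F_1,F_2,\dots$ the finite integer linear combinations of the functions $x\mapsto i(c,x)$, where $c$ is a curve. The *$r$-signature* of a marking $x$ is the list of signs, in $\{-,0,+\}$, of $F_1(x),\dots,F_r(x)$.

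We use two results about Gromov boundaries.

**H4.** Every sequence of distinct markings has a subsequence whose projections to one fixed $\mathcal C(Y)$ converge to a point of $\partial\mathcal C(Y)$. This follows from compactness of the hierarchical compactification [DHS, Theorem 3.4].

**H5.** For non-annular $Y$, the points of $\partial\mathcal C(Y)$ are the minimal filling laminations of $Y$. A sequence of curves converges to $\xi$ exactly when all its accumulation points in $\mathcal{PML}(Y)$ have support $\xi$ [Kl].

**Lemma 13.** *Suppose that $x_r$ and $x'_r$ have the same $r$-signature, for $r$ in an infinite set of positive integers. If $\pi_Yx_r\to\xi\in\partial\mathcal C(Y)$, then $\pi_Yx'_r\to\xi$ along a subsequence.*

**Proof.** First let $Y$ be non-annular. The curves of a marking $x$ meet $Y$ in essential arcs and curves $\alpha$, which form a bounded number of parallel families. For an arc, let $\hat\alpha$ be the essential part of the frontier of a neighbourhood of $\alpha$ and the boundary circles it meets. For a curve, let $\hat\alpha=\alpha$. Every curve $c$ in $Y$ satisfies
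$$i(c,\alpha)\le i(c,\hat\alpha)\le2\,i(c,\alpha).$$
The first inequality holds because the neighbourhood is a pair of pants, in which each arc of $c$ need cross $\alpha$ at most twice. Collecting parallel copies, we obtain weighted curves $\nu_1(x),\dots,\nu_J(x)$ from $\pi_Yx$, with $J$ fixed and zero weights allowed, such that
$$i(c,x)\le\sum_ji(c,\nu_j(x))\le2\,i(c,x).\tag{7}$$

Choose curves $c_1,c_2$ filling $Y$, and put $e(x)=i(c_1,x)+i(c_2,x)>0$. By (7), the tuples $(\nu_j(x)/e(x))_j$ lie in a compact subset of $\mathcal{ML}(Y)^J\setminus\{0\}$. Pass to a subsequence along which they converge, to $(\mu_j)$ for $x_r$ and to $(\mu'_j)$ for $x'_r$. By H5, each nonzero $\mu_j$ has support $\xi$.

Fix $c$. The ratios $i(c,x_r)/e(x_r)$ and $i(c,x'_r)/e(x'_r)$ are bounded. For large $r$ they compare in the same way with any given rational number, because the signatures agree. Hence their difference tends to zero, and (7) gives
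$$\sum_ji(c,\mu'_j)\le2\sum_ji(c,\mu_j).$$
By continuity this holds for every measured lamination $c$. Take $c$ with support $\xi$. The right side vanishes, so every nonzero $\mu'_j$ has support $\xi$. At least one $\mu'_j$ is nonzero, and H5 gives $\pi_Yx'_r\to\xi$.

Now let $Y$ be an annulus. Choose a four-holed domain $W$ with $Y$ inside it. Label the curves of $W$ by slopes so that the core of $Y$ has slope $\infty$, and let $b_j$ be the curve of slope $j\in\mathbb Z$. An arc or curve of slope $p/q$ meets $b_j$ in $\epsilon|p-jq|$ points, where $\epsilon\in\{1,2\}$ does not depend on $j$.

By P4 and P6, the finite slopes occurring in $x\cap W$ lie within a bounded distance of one number $\theta(x)$. The two ends of $\mathcal C(Y)$ correspond to $\theta\to\pm\infty$. Up to a bounded error in $j$, the function $j\mapsto i(b_j,x)$ strictly decreases for $j<\theta(x)$ and strictly increases for $j>\theta(x)$.

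Thus $\theta(x_r)\to+\infty$ exactly when, for each $j$, we have $i(b_{j+1},x_r)<i(b_j,x_r)$ for all large $r$. This condition passes to $x'_r$. The other end is symmetric. ◇

**Proposition 14.** *For each $n$ and $K$ there is $r$ with the following property. If $o$ is $K$-between $x'$ and $y'$, and $x,y$ have the same $r$-signatures as $x',y'$ respectively, then $o$ is $r$-between $x$ and $y$.*

**Proof.** Otherwise there are counterexamples $x_r,y_r,x'_r,y'_r$ for every $r$. Let $p_r$ be a centroid of $o,x_r,y_r$. In every domain, $d_Y(o,p_r)$ equals $(x_r|y_r)^Y_o$ up to a uniform error. So the markings $p_r$ leave every finite set.

By H4, along a subsequence $\pi_Yp_r\to\xi$ for some fixed $Y$. Since $p_r$ is near $[o,x_r]_Y$ and $[o,y_r]_Y$, both $\pi_Yx_r$ and $\pi_Yy_r$ converge to $\xi$. By Lemma 13, so do $\pi_Yx'_r$ and $\pi_Yy'_r$ along a further subsequence. Then $(x'_r|y'_r)^Y_o\to\infty$, which contradicts the bound $K$. ◇

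For this $r$, form the finite table of all pairs of $r$-signatures that occur for pairs $x',y'$ having $o$ $K$-between them. The *$K$-test* accepts $(x,y)$ if its pair of signatures is in the table. It accepts whenever $o$ is $K$-between $x$ and $y$, and only when $o$ is $r$-between them.

The test needs the intersection numbers of $x$ and $y$ with finitely many fixed curves. The Artin generators act on the coordinates of curves by fixed piecewise linear formulas (see [De]). Intersection with a fixed curve is also a fixed piecewise linear function of the coordinates. So if $x=go$ and $y=g'o$ are given by words of length $O(L)$, the test takes time $O(L^2)$.

### 4.2. Algorithm for a block-strand diagram.

We now prove statement 3 of Theorem 3. For fixed $n$, Garside normal forms can be computed in quadratic time [E, Chapter 9]. They decide equality in $B_n$ and in $G$. They also decide membership in a block: delete the strands outside the block, reinsert them as straight strands, and compare the result with the original braid.

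We also use the theorem of González-Meneses [GM] that two braids with the same $N$th power are conjugate.

Fix $\mathcal D$, and take $N,m,K$ from Proposition 12. Write $\mathcal H_R$ for $\mathcal H_R(\beta^{-mN},\beta^{mN})$. By H1, H2 and convexity, there are constants $K'$ and $C'$ such that every element of $\mathcal H_K$ is joined to $\beta^{-mN}$ by a path in $\mathcal H_{K'}$ of length at most $C'L$.

*Step 1: List the candidates.* Search the Cayley graph of $G$ breadth first from $\beta^{-mN}$, to depth $C'L$. Keep a new vertex $g$ only if the $K'$-test accepts $(g^{-1}\beta^{-mN}o,\ g^{-1}\beta^{mN}o)$.

The resulting set $V(\beta)$ satisfies $\mathcal H_K\subset V(\beta)\subset\mathcal H_r$, where $r$ is the constant of Proposition 14 for $K'$. By H2 it has $O(L^{n-2})$ elements. The search therefore takes time $O(L^n)$, and it represents each element by a word of length $O(L)$.

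*Step 2: Restore the full twists.* Let $\widetilde V$ be the set of braids that map into $V(\beta)$ and have exponent sum at most $C''L$ in absolute value. It has $O(L^{n-1})$ elements, each of length $O(L)$.

To choose $C''$, note that in Proposition 12 we may multiply $a$ by a power of $\Delta^2$ so that its exponent sum has absolute value below $n^2$. By the proof of statement 1, the braids $g_0,\dots,g_k$ have length $O(L)$. So for a suitable constant $C''$, the set $\widetilde V$ contains $ag_0,\dots,ag_k$ whenever $\mathcal D$ carries $\beta$.

*Step 3: Search for a path.* Form a directed graph with layers $0,\dots,k$, each a copy of $\widetilde V$. Join $f$ in layer $i-1$ to $f'$ in layer $i$ when $f^{-1}f'\in Q_i$. Answer yes exactly when there is a path $f_0,\dots,f_k$ through the layers with
$$(f_kf_0^{-1})^N=\beta^N.\tag{8}$$

If $\mathcal D$ carries $\beta$, then $f_i=ag_i$ is such a path. Conversely, given such a path, put $u_i=f_{i-1}^{-1}f_i\in Q_i$. The product $u_1\cdots u_k=f_0^{-1}f_k$ is conjugate to $f_kf_0^{-1}$, which is conjugate to $\beta$ by (8) and [GM]. So the $u_i$ form an assignment for $\beta$, of length $O(L)$.

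Finding the edges and the pairs that satisfy (8) takes time $O(|\widetilde V|^2L^2)=O(L^{2n})$. A search from each vertex of layer $0$ takes $O(|\widetilde V|^3)=O(L^{3n-3})$ steps in all. This completes the proof of Theorem 3. ◇

### 4.3. Proof of Theorem 5.

Sections 3.1 and 3.2 apply to the diagram whose only entry is the block $B_n$. Given $\beta$ and $\beta'$, compute $V(\beta)$ and $V(\beta')$ for this diagram as in Step 1. Then list the normal forms of the braids
$$a^{-1}\beta^Na\quad(a\in V(\beta)),\qquad a'^{-1}\beta'^Na'\quad(a'\in V(\beta')).$$
These braids do not depend on the lifts of $a,a'$ to $B_n$. Building and comparing the two lists takes time $O(L^n)$.

If $\beta$ and $\beta'$ are conjugate, they share a minimal assignment $\varphi$. By Proposition 12, $\varphi^N$ is on both lists. Conversely, if the lists meet, then $\beta^N$ and $\beta'^N$ are conjugate, and so $\beta$ and $\beta'$ are conjugate by [GM]. ◇

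### 4.4. Final remarks.

The algorithm of statement 2 is uniform in $n$ and $\mathcal D$, but we claim no useful bound on its running time. The polynomial algorithms of §4 contain constants and a finite table that depend on $n$ and $k$. We have proved that these exist, without computing them. An effective form of Proposition 14 would be the main step toward an implementation.

Theorem 3 does not assert that a general move can be revealed by the elementary moves on arc presentations used in [Me]. It also does not decide whether two prescribed closed braids are related by a given template, a question treated in [Me] for thin exchange moves and elementary flypes. That problem asks for one assignment serving two diagrams at once, and the modification in Proposition 11 need not preserve the conjugacy class of the second product.

## References

[B] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).

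[BeM] J. Behrstock and Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. Lond. Math. Soc. 84 (2011); arXiv:0810.1969.

[BW] M. Bell and R. Webb, *Polynomial-time algorithms for the curve graph*, arXiv:1609.09392.

[BBF] M. Bestvina, K. Bromberg and K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).

[BM] J. Birman and W. Menasco, *Stabilization in the braid groups I: MTWS*, Geom. Topol. 10 (2006).

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[C] M. Calvez, *Fast Nielsen–Thurston classification of braids*, Algebr. Geom. Topol. 14 (2014).

[CW] M. Calvez and B. Wiest, *A fast solution to the conjugacy problem in the four-strand braid group*, J. Group Theory 17 (2014).

[De] P. Dehornoy, *Efficient solutions to the braid isotopy problem*, Discrete Appl. Math. 156 (2008).

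[DHS] M. Durham, M. Hagen and A. Sisto, *Boundaries and automorphisms of hierarchically hyperbolic spaces*, Geom. Topol. 21 (2017).

[E] D. Epstein et al., *Word Processing in Groups*, Jones and Bartlett, 1992.

[GT] V. Gadre and C.-Y. Tsai, *Minimal pseudo-Anosov translation lengths on the complex of curves*, Geom. Topol. 15 (2011).

[Ga] F. Garside, *The braid group and other groups*, Quart. J. Math. 20 (1969).

[GM] J. González-Meneses, *The nth root of a braid is unique up to conjugacy*, Algebr. Geom. Topol. 3 (2003).

[GN] R. Gray and C.-F. Nyberg-Brodda, *Membership problems in braid groups and Artin groups*, arXiv:2409.11335.

[HPW] S. Hensel, P. Przytycki and R. Webb, *1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs*, J. Eur. Math. Soc. 17 (2015).

[KTT] A. Kalka, M. Teicher and B. Tsaban, *The double coset problem for parabolic subgroups of braid groups*, arXiv:1402.5541.

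[Kl] E. Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, arXiv:1803.10339.

[Ma1] A. Malyutin, *Destabilization of closed braids*, in Surveys in Contemporary Mathematics, London Math. Soc. Lecture Note Ser. 347.

[Ma2] A. Malyutin, *On the number of closed braids obtained as a result of single stabilizations and destabilizations of a closed braid*, Algebra i Analiz 18 (2006).

[Man] J. Mangahas, *A recipe for short-word pseudo-Anosovs*, Amer. J. Math. 135 (2013).

[MSTY] D. Margalit, B. Strenner, S. Taylor and S. Ö. Yurttaş, *Quadratic-time computations for pseudo-Anosov mapping classes*, arXiv:2408.07596.

[MM1] H. Masur and Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).

[MM2] H. Masur and Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).

[Me] W. Menasco, *Recognizing destabilization, exchange moves and flypes*, arXiv:1201.5436.

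[T] J. Tao, *Linearly bounded conjugator property for mapping class groups*, Geom. Funct. Anal. 23 (2013).

[Wa] Y. Watanabe, *Intersection numbers in the curve complex via subsurface projections*, J. Topol. Anal. 9 (2017); arXiv:1407.3321.

[We] R. Webb, *Uniform bounds for bounded geodesic image theorems*, J. Reine Angew. Math. 709 (2015).
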